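# A short proof that large-dimensional measures equidistribute on affine invariant submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanchez proved that expanding horocycle arcs equidistribute at an exponential rate in an affine invariant submanifold when their base points have nearly full dimension in the remaining unstable directions. We give a short proof of a slightly stronger statement. Mixing enters only through the mean ergodic theorem for the horocycle flow, which one change of variables in period coordinates transfers to any given unstable leaf.

## 1. Introduction

### Setting

Let $\mathcal M$ be an affine invariant submanifold of a stratum of area-one translation surfaces, with its $\mathrm{SL}_2(\mathbb R)$-invariant probability measure $\mu$. The cone $\widehat{\mathcal M}=\mathbb R_{>0}\mathcal M$ is a properly immersed orbifold. Period coordinates model it locally on $V\oplus iV$, where $V\subset H^1(S,\Sigma;\mathbb R)$ is a subspace of dimension $n\ge2$. In these coordinates the cone measure over $\mu$ is a multiple of Lebesgue measure.

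The Avila–Gouëzel–Yoccoz (AGY) norm at a surface $z$ is
$$\|\xi\|_z=\sup_\gamma\frac{|\xi(\gamma)|}{|z(\gamma)|},$$
where $\gamma$ runs over the saddle connections of $z$. We extend real functions on $\mathcal M$ to $\widehat{\mathcal M}$ by making them constant on rays. We put $\|f\|_{\rm Lip}=\sup|f|+\operatorname{Lip}(f)$, using the AGY path metric on $\widehat{\mathcal M}$. The systole of $z$ is the length of its shortest saddle connection, and $\ell(z)$ is the minimum of the systole and $1$. All implied constants depend only on $\mathcal M$.

Fix $x\in\mathcal M$, with periods $x=x_1+ix_2$. Its area is the intersection pairing $\langle x_1,x_2\rangle=1$. Hence
$$V=\mathbb Rx_1\oplus\mathbb Rx_2\oplus W,\qquad W=\{w\in V:\langle w,x_1\rangle=\langle w,x_2\rangle=0\}.$$
The space $W$ consists of the unstable, non-horocyclic directions and has dimension $d=n-2$. Write $W(r)=\{w\in W:\|w\|_x\le r\}$. The disc $x+W(r)\subset\mathcal M$ is the set denoted $B_r^{\mathrm u,0}(x)$ in [Sa]. Finally, let
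$$a_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad A_tf(y)=\int_0^1f(a_tu_sy)\,ds .$$

### Results

**Theorem 1.** *There is $\kappa=\kappa(\mathcal M)\in(0,1)$ with the following property. Let $x\in\mathcal M$ and $0<\delta\le\frac14$. Let $\rho$ be a probability measure on $W(\frac12)$ such that $\rho(w+W(\delta))\le K\delta^d$ for all $w\in W$. Then for every bounded Lipschitz $f$ and every $t\ge0$,*
$$\int\bigl|A_tf(x+w)-\mu(f)\bigr|\,d\rho(w)\ \ll\ \|f\|_{\rm Lip}\Bigl(K\,\ell(x)^{-1}e^{-\kappa t}+\delta e^{2t}\Bigr).$$

To state Sanchez's theorem, let $\mathcal C(f)$ be the AGY $C^1$ norm, and let $\mathcal M_\eta=\{x:r(x)\ge\eta\}$. As in [Sa, §2.2], $r(x)\le\frac12$ is the period-box radius supplied by [EMM, Lemma 2.6]. It is a fixed negative power of the Eskin–Masur height function, and that function is $\gg1/\ell(x)$. So there is $L=L(\mathcal M)$ with
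$$\ell(x)^{-1}\ll\eta^{-L}\qquad(x\in\mathcal M_\eta).\tag{1}$$
A probability measure $\rho$ on $B_r^{\mathrm u,0}(x)$ is *$\varepsilon$-rich at scale $\delta\in(0,1)$*, with constant $b$, if every $\delta$-ball centered in that disc has mass less than $b\delta^{d-\varepsilon}$.

**Corollary 2** ([Sa, Theorem 1.2]). *Put $\kappa_1=\kappa/2$ and $\varepsilon_0=\kappa_1/8$. Let $x\in\mathcal M_\eta$ and $0<r<r(x)$. Let $\rho$ on $B_r^{\mathrm u,0}(x)$ be $\varepsilon$-rich at scale $\delta$, with $\varepsilon<\varepsilon_0$. Then for $f\in C_c^\infty(\mathcal M)$ and $\frac18|\log\delta|\le t\le\frac14|\log\delta|$,*
$$\left|\int\!\!\int_0^1f(a_tu_sy)\,ds\,d\rho(y)-\mu(f)\right|\ \ll\ (1+b)\,\mathcal C(f)\,\eta^{-L}e^{-\kappa_1t}.$$

The proof in [Sa] absorbs $b$ into its constants. We display it because every probability measure is rich if $b$ is unrestricted.

The paper [Sa] also ties $\eta$ to $t$, through a standing assumption $\eta\le e^{-c_0t}$. Under that assumption the inequality holds for any $b$ and any convention for $r(x)$ once $L\ge\kappa_1/c_0$. We make no such assumption, so Corollary 2 gives exponential decay at each fixed $x$.

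### Previous work

The homogeneous version of this result is the last step in the effective density and equidistribution theorems of Lindenstrauss–Mohammadi [LM] and Lindenstrauss–Mohammadi–Wang [LMW]. It rests on an argument of Venkatesh [Ve], which is still the method used in recent work such as [LMY].

For affine invariant submanifolds, the only proof I know is Sanchez's, which is the one cited in later work such as [Ta]. It has four stages.

1. It imports effective equidistribution of smoothly weighted unstable leaves from Eskin–Mirzakhani–Mohammadi [EMM, Proposition 3.2].
2. It passes to period boxes using smooth approximations of their indicator functions [EMM, Lemma 2.11], [Sa, §3].
3. It compares the AGY norm with a coordinate norm, discretizes $\rho$ on a grid, and rebuilds it as a step function on the leaf.
4. It inserts an extra horocycle average and applies Cauchy–Schwarz. It then uses stage 2 and decay of correlations on a two-parameter family of products of translates of $f$.

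### What is new

The mean ergodic theorem says that $A_tg$ is close to $\mu(g)$ at most points, but our disc has measure zero. The key observation is Lemma 3: the *average* of $A_tg$ over the disc hardly changes when the disc is translated slightly in any direction, uniformly in $t$. We may therefore average over small translates, and these fill a set of positive measure.

This replaces stages 1 and 2, including the imported theorem. No leafwise measures, product structure or smooth cutoffs are needed. Stage 4 reduces to applying the resulting estimate to one nonnegative function. Stage 3 reduces to one use of Fubini's theorem, the only place where $\rho$ appears.

Theorem 1 is also stronger than Corollary 2. The absolute value is inside the integral. Moreover, for small enough $\varepsilon$ it gives exponential decay in any window $c_1|\log\delta|\le t\le c_2|\log\delta|$ with $0<c_1<c_2<\frac12$.

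Three ideas are borrowed. Averaging over translates is a form of Margulis's thickening [Ma]. The extra horocycle average is Venkatesh's [Ve]. Smoothing a measure at its own scale is used by Bénard–He–Zhang [BHZ, Proposition 5.1] for measures of nearly full dimension in a whole homogeneous space.

## 2. Standard background

We quote three standard facts. Sanchez's proof also relies on the AGY metric, the spectral gap and nondivergence.

**(A) The AGY metric** ([AGY, §2.2.2], [AG, Proposition 5.5]). The AGY norm is continuous and its path metric is complete. Along a path of length $\Lambda$, the systole and the norm of any fixed cohomology class change by a factor of at most $e^\Lambda$.

**(B) Spectral gap** ([AG, Main Theorem], with Ratner's decay estimate [Ra]). There is $\alpha\in(0,\frac14]$ such that, for all $h\in\mathrm{SL}_2(\mathbb R)$ and all bounded Lipschitz $g$ with $\mu(g)=0$,
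$$\Bigl|\int g\cdot(g\circ h)\,d\mu\Bigr|\ll\|h\|^{-2\alpha}\|g\|_{\rm Lip}^2 .$$
Here $\|h\|$ is the operator norm.

**(C) Nondivergence** (a special case of [MW, Theorem 6.3]). There is a compact set $\Omega\subset\mathcal M$ that meets every horocycle arc along which each saddle connection has length at least $\frac13$ at some point.

We record their immediate consequences.

**Segments.** Let $\xi$ be tangent to $\widehat{\mathcal M}$ at $z$, with $\|\xi\|_z\le r<1$. Let $\Lambda(\tau)$ be the length of the segment from $z$ to $z+\tau\xi$. By (A), $\Lambda'\le re^\Lambda$, so $e^{-\Lambda(\tau)}\ge1-r\tau$. By completeness the segment extends to $\tau=1$. Thus
$$z+\xi\text{ is defined, and its norm and systole are within a factor }\tfrac1{1-r}\text{ of those of }z.\tag{2}$$
The identities between surfaces used below can be checked on periods, since both sides depend continuously on $\xi$ and agree when $\xi=0$.

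**Area.** If $v\in V$ and $\|v\|_x<1$, the surfaces $x\pm v$ and $x\pm iv$ have positive areas $1\pm\langle v,x_2\rangle$ and $1\pm\langle x_1,v\rangle$. Hence for all $v\in V$,
$$|\langle v,x_2\rangle|\le\|v\|_x,\qquad|\langle x_1,v\rangle|\le\|v\|_x .\tag{3}$$
Since $\|x_1\|_x,\|x_2\|_x\le1$, the three projections of $V=\mathbb Rx_1\oplus\mathbb Rx_2\oplus W$ have norm at most $3$.

**The group action.** A matrix $h\in\mathrm{SL}_2(\mathbb R)$ changes lengths of vectors by a factor of at most $\|h\|$. So for any class $\xi$, any real class $v$ and any $t\ge0$,
$$\|\xi\|_{hz}\le\|h\|\,\|\xi\|_z,\qquad\|h\xi\|_{hz}\le\|h\|^2\|\xi\|_z,\qquad\|a_t(iv)\|_{a_tz}\le\|v\|_z .\tag{4}$$
In particular, $h$ is $\|h\|^2$-Lipschitz, and $a_t$ does not lengthen segments in imaginary directions.

**The mean ergodic theorem.** Let $S_Tg=\frac1T\int_0^Tg\circ u_s\,ds$. If $\mu(g)=0$, then (B) and $\|u_s\|\ge|s|$ give
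$$\|S_Tg\|_{L^2(\mu)}^2\ll\|g\|_{\rm Lip}^2\,\frac1T\int_0^Ts^{-2\alpha}\,ds\ll T^{-2\alpha}\|g\|_{\rm Lip}^2 .$$
Also $A_tg=(S_{e^{2t}}g)\circ a_t$. So for every bounded Lipschitz $g$,
$$\|S_Tg-\mu(g)\|_{L^1(\mu)}\ll T^{-\alpha}\|g\|_{\rm Lip},\qquad\|A_tg-\mu(g)\|_{L^1(\mu)}\ll e^{-2\alpha t}\|g\|_{\rm Lip}.\tag{5}$$

**Return to $\Omega$.** A vector $(p,q)$ satisfies $\max(|p|,|p+q|)\ge\frac13|(p,q)|$. So (C) applies to the arc $a_\tau u_{[0,1]}y$ when $e^\tau=1/\ell(y)$. Thus
$$\text{for each }y\in\mathcal M\text{ there is }h\in\mathrm{SL}_2(\mathbb R)\text{ with }hy\in\Omega\text{ and }\|h\|\le2/\ell(y).\tag{6}$$

## 3. Two lemmas

Let $D=W(\frac34)$, and let $dw$ be Lebesgue measure on $W$, normalized so that $D$ has mass $1$. If $d=0$, this is a point mass. Let $B_z(r)$ be the ball of radius $r$ for $\|\cdot\|_z$ in the full tangent space of $\widehat{\mathcal M}$ at $z$. We write $\operatorname{avg}$ for a Lebesgue average. The constant $c>0$ is small and depends only on $\mathcal M$.

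**Lemma 3 (translating the disc).** *Let $0<\sigma\le c$ and $\xi\in B_x(\sigma)$. For every bounded Lipschitz $g$ and every $t\ge0$,*
$$\int_DA_tg(x+w+\xi)\,dw=\int_DA_tg(x+w)\,dw+O(\sigma\|g\|_{\rm Lip}).$$

*Proof.* Write $\xi=\xi_1+i\xi_2$ and decompose
$$\xi_1+s\xi_2=p(s)x_1+q(s)x_2+v(s),\qquad v(s)\in W.$$
By (3), $p,q,v$ are affine functions of $s$ with coefficients $O(\sigma)$. For $(s,w)$ in $R=[0,1]\times D$, define
$$H(s,w)=(s',w')=\left(\frac{s+q(s)}{1+p(s)},\ \frac{w+v(s)}{1+p(s)}\right),\qquad v'=\frac{\xi_2-p(s)x_2}{1+p(s)} .$$
Comparing real and imaginary parts gives
$$u_s(x+w+\xi)=(1+p(s))\,\bigl(u_{s'}(x+w')+iv'\bigr).$$

Here $\|v'\|_x\ll\sigma$, and for small $c$ we have $|s'|\le2$ and $\|w'\|_x\le\frac78$. By (2) and (4), the segment from $u_{s'}(x+w')$ to $u_{s'}(x+w')+iv'$ has length $O(\sigma)$, and so does its image under $a_t$. Put $G(s,w)=g(a_tu_s(x+w))$. Since $g$ is constant on rays,
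$$g\bigl(a_tu_s(x+w+\xi)\bigr)=G(H(s,w))+O(\sigma\|g\|_{\rm Lip}).$$

It remains to compare $\int_RG\circ H$ with $\int_RG$. We have $ds'/ds=1+O(\sigma)$, so $H$ is injective, with Jacobian
$$\frac{ds'}{ds}\,(1+p(s))^{-d}=1+O(\sigma).$$
Thus $R$ and $H(R)$ both have volume $1+O(\sigma)$. Both lie in a set $[-C\sigma,1+C\sigma]\times W(\frac34+C\sigma)$ with $C\ll1$, which also has volume $1+O(\sigma)$. Their symmetric difference therefore has volume $O(\sigma)$. Changing variables gives $\int_RG\circ H=\int_RG+O(\sigma\sup|g|)$. ∎

The second lemma is a crude volume bound. For fixed $x$ it is immediate. Nondivergence serves only to make it uniform in the cusp.

**Lemma 4 (small balls).** *Let $0<\sigma\le c\,\ell(x)^2$ and $w\in D$. For every Borel function $F\ge0$ on $\mathcal M$,*
$$\operatorname*{avg}_{\xi\in B_x(\sigma)}F(x+w+\xi)\ll\sigma^{-4n}\mu(F).$$

*Proof.* Cover $\Omega$ by finitely many relatively compact period charts. In each, the AGY norms are comparable to a Euclidean norm, and Lebesgue measure projects to at most a constant times $\mu$. So there is $r_0\in(0,1)$ such that, for all $z\in\Omega$ and all $F\ge0$,
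$$\operatorname*{avg}_{\zeta\in B_z(r_0)}F(z+\zeta)\ll\mu(F).$$

By (2) and (6), there is $h$ with $z=h(x+w)\in\Omega$ and $\|h\|\le8/\ell(x)$. By (2) and (4), the norms $\|h\xi\|_z$ and $\|\xi\|_x$ agree up to the factor $Q=256/\ell(x)^2$. If $c\le r_0/256$, then $\sigma Q\le r_0<1$, and so
$$B_z(\sigma^2)\subset hB_x(\sigma)\subset B_z(r_0).$$
Thus $hB_x(\sigma)$ occupies a proportion at least $\sigma^{4n}$ of $B_z(r_0)$. The average in the lemma is therefore at most
$$\sigma^{-4n}\operatorname*{avg}_{\zeta\in B_z(r_0)}(F\circ h^{-1})(z+\zeta)\ll\sigma^{-4n}\mu(F\circ h^{-1})=\sigma^{-4n}\mu(F).\qquad∎$$

## 4. Proof of Theorem 1

We may assume that $\mu(f)=0$ and $\|f\|_{\rm Lip}\le1$. Set
$$T=e^{\alpha t/(7n)},\qquad\sigma=T^{-3},\qquad\kappa=\frac{\alpha^2}{7n},\qquad\Psi(w)=|A_tf(x+w)| .$$
We first treat Lebesgue measure, and show that
$$\int_D\Psi(w)\,dw\ll\ell(x)^{-1}e^{-\kappa t}.\tag{7}$$
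If $\sigma>c\,\ell(x)^2$, then $e^{-\kappa t}=\sigma^{\alpha/3}\ge\sigma^{1/2}\gg\ell(x)$, and (7) holds because $\Psi\le1$. So in Steps 1 and 2 we assume $\sigma\le c\,\ell(x)^2$.

**Step 1: average over translates.** Let $g$ be bounded and Lipschitz. Average Lemma 3 over $\xi\in B_x(\sigma)$. Then apply Lemma 4 and (5) to $F=|A_tg-\mu(g)|$:
$$\begin{aligned}\left|\int_DA_tg(x+w)\,dw-\mu(g)\right|&\le\int_D\operatorname*{avg}_{\xi\in B_x(\sigma)}F(x+w+\xi)\,dw+O(\sigma\|g\|_{\rm Lip})\\&\ll\bigl(\sigma^{-4n}e^{-2\alpha t}+\sigma\bigr)\|g\|_{\rm Lip}\\&\ll T^{-3}\|g\|_{\rm Lip}.\end{aligned}$$
The last line uses $\sigma^{-4n}e^{-2\alpha t}=T^{-2n}$ and $n\ge2$.

**Step 2: take $g=|S_Tf|$.** By (5) we have $\mu(g)\ll T^{-\alpha}$, and by (4) we have $\|g\|_{\rm Lip}\ll T^2$.

Since $u_ra_tu_s=a_tu_{s+re^{-2t}}$, replacing $f$ by $f\circ u_r$ in $A_tf$ only shifts the interval of integration by $re^{-2t}$. Averaging over $r\in[0,T]$ gives $|A_tf-A_tS_Tf|\le2Te^{-2t}\le2/T$. Hence
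$$|A_tf|\le A_tg+2/T .$$
Integrating over the disc and using Step 1,
$$\int_D\Psi(w)\,dw\ll\mu(g)+T^{-3}\|g\|_{\rm Lip}+T^{-1}\ll T^{-\alpha}=e^{-\kappa t}.$$
This proves (7).

**Step 3: pass to $\rho$.** By (2) and (4), $\Psi$ is $O(e^{2t})$-Lipschitz on $D$ for the norm $\|\cdot\|_x$. For $w\in W(\frac12)$, the ball $w+W(\delta)$ lies in $D$ and has volume $(4\delta/3)^d\ge\delta^d$. So
$$\Psi(w)\le\delta^{-d}\int_{w+W(\delta)}\Psi(w')\,dw'+O(\delta e^{2t}).$$
Integrate against $\rho$ and apply Fubini's theorem:
$$\begin{aligned}\int\Psi\,d\rho&\le\delta^{-d}\int_D\Psi(w')\,\rho\bigl(w'+W(\delta)\bigr)\,dw'+O(\delta e^{2t})\\&\le K\int_D\Psi(w')\,dw'+O(\delta e^{2t}).\end{aligned}$$
Together with (7), this proves Theorem 1. ∎

## 5. Proof of Corollary 2

Regard $\rho$ as a measure on $W(r)\subset W(\frac12)$. A ball of radius $\delta/5$ in $W$ that meets $W(r)$ lies in a $\delta$-ball centered in $W(r)$. By (2), this holds whether the larger radius is measured with the norm at $x$ or with the norm at its center. So Theorem 1 applies at scale $\delta/5$, with $K=5^db\,\delta^{-\varepsilon}$.

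Next we compare the two norms of $f$. Scaling is an AGY isometry. At an area-one surface $z=z_1+iz_2$, the radial projection $\widehat{\mathcal M}\to\mathcal M$ has derivative
$$\xi\mapsto\xi-\tfrac12\bigl(\langle\xi_1,z_2\rangle+\langle z_1,\xi_2\rangle\bigr)z ,$$
which has norm at most $2$ by (3). Hence $\|f\|_{\rm Lip}\le2\,\mathcal C(f)$.

Finally, for $\frac18|\log\delta|\le t\le\frac14|\log\delta|$ and $\varepsilon<\kappa/16$,
$$\delta^{-\varepsilon}e^{-\kappa t}\le e^{(8\varepsilon-\kappa)t}\le e^{-\kappa_1t},\qquad\delta e^{2t}\le e^{-2t}\le e^{-\kappa_1t}.$$
Theorem 1 and (1) now give the stated bound. ∎
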